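\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\St}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\HH}{\mathcal H}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\e}{\mathfrak e}
\newcommand{\Hilb}{\mathfrak{Hilb}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\newcommand{\head}[1]{\section*{\bf #1}}
\newcommand{\subhead}[1]{\par\medskip\noindent{\bf #1.}\ }
\newenvironment{claim}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}

\title{Novikov--Shubin signatures over $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M. Farber classified the non-degenerate Hermitian forms on torsion objects of a superfinite von Neumann category by their positive and negative parts. We prove this classification for Hilbert modules over an arbitrary $C^*$-algebra, with no finiteness assumption. The main step is a law of inertia with optimal constants. If $a=g^*bg$, where $b$ is self-adjoint and $g$ is invertible, then the positive parts of $a$ and $b$ are congruent, on the closures of their ranges, by an operator $T$ with $\|T\|\le\|g\|$ and $\|T^{-1}\|\le\|g^{-1}\|$. We deduce that the linking form of an odd-dimensional manifold has homotopy invariant positive and negative parts over the maximal group $C^*$-algebra. Examples show that $T$ cannot in general be replaced by an invertible element of the algebra, and that the classification fails for objects which are not torsion.
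\end{abstract}

\maketitle

\head{\S 0. Introduction}

The spectrum near zero of the $L^2$ Laplacian on a covering space entered topology through the work of S. Novikov and M. Shubin \cite{NS} and of M. Gromov and M. Shubin \cite{GS}. W. L\"uck \cite{Lu} and M. Farber \cite{Fa1}, \cite{Fa2} interpreted it as the torsion in a homology theory. In Farber's language a torsion object is an injective operator with dense range, and invertible operators represent zero. For a manifold of odd dimension the middle torsion object carries a linking form \cite{Fa4}.

Farber \cite{Fa3} split every non-degenerate torsion Hermitian form in a finite von Neumann category into a positive part $\X_+$ and a negative part $\X_-$. His main result (\cite{Fa3}, Theorem 7.7) says that the isomorphism types of $\X_+$ and $\X_-$ are complete invariants, provided that the category is \emph{superfinite}.

Behind this theorem lies Sylvester's law of inertia for operators whose range is not closed. For matrices the law has a sharp quantitative form, due to A. Ostrowski \cite{O}. For invertible forms over a $C^*$-algebra it is classical, cf.\ \cite{Ro}. Congruence of operators on a Hilbert space was studied by P. Fillmore and J. Williams \cite{FW} and by G. Fongi and A. Maestripieri \cite{FM}. The dimension of the positive spectral subspace is a congruence invariant (cf.\ \cite{DMR}, \S 2), and so is its trace in a finite von Neumann algebra (cf.\ \cite{PRT}, Lemma 4.1). These two numbers, however, do not record how the spectrum approaches zero.

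The purpose of this paper is to prove Farber's classification \emph{over an arbitrary $C^*$-algebra}. In this setting an operator need not have spectral projections away from zero, and modules are not classified by dimensions. The results are the following.

{\it
$\bullet$ Ostrowski's theorem holds, with the same constants, for all self-adjoint operators on Hilbert $C^*$-modules (Theorem 3.1). In particular, if $a=g^*bg$ in a unital $C^*$-algebra, with $b$ self-adjoint and $g$ invertible, then the algebra contains an element $x$ with
\[
x^*x=a_+,\qquad \|g^{-1}\|^{-2}\,b_+\le xx^*\le\|g\|^2\,b_+ .
\]

$\bullet$ Over any $C^*$-algebra, non-degenerate torsion Hermitian forms are classified by the pairs $(\X_+,\X_-)$, and a form is hyperbolic exactly when $\X_+\simeq\X_-$ (Theorems 5.3 and 5.4).

$\bullet$ The invariants $\X_\pm$ are defined also for non-degenerate forms on objects which are not torsion (Theorem 6.1). They give oriented homotopy invariants of odd-dimensional manifolds over $C^*_{\max}(\pi)$ (Corollary 6.3).
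}

In \S 1 we introduce strict categories of Hilbert modules. They include the category of all Hilbert modules over a $C^*$-algebra, its equivariant versions, and all von Neumann categories. Thus Theorems 5.3 and 5.4 contain Theorems 7.4, 7.7 and 7.10 of \cite{Fa3}. In \S 2 we define torsion objects and forms.

The law of inertia is proved in \S 3. We join $b$ to $a$ by a path of congruent operators. The sign of these operators does not depend continuously on the congruence in the operator norm (cf.\ 7.2). It becomes an analytic function of the parameter after it is transferred to the completion with respect to $|b|$. T. Kato's parallel transport \cite{Kat} can then be applied, and a differential inequality gives the optimal bounds.

In \S 4 we reduce forms to self-adjoint operators. A Cayley transform and a stabilization replace the spectral excisions of \cite{Fa3}. The classification is obtained in \S 5, and the invariants of general forms in \S 6.

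The examples in \S 7 mark the limits of these results. The invariants distinguish forms which become congruent in every Hilbert space representation (7.1). The positive parts of congruent elements need not be congruent inside the algebra (7.2). For objects which are not torsion the invariants are not complete (7.3). Finally, superfiniteness fails for every $\mathrm{II}_1$ factor (7.4).

\bigskip
\centerline{\bf Contents}
\smallskip

\S 1. Categories of Hilbert modules.

\S 2. Torsion objects and Hermitian forms.

\S 3. The law of inertia.

\S 4. Discriminant forms.

\S 5. Classification of torsion Hermitian forms.

\S 6. Forms on arbitrary objects and linking forms of manifolds.

\S 7. Examples and counterexamples.

\head{\S 1. Categories of Hilbert modules}

In this section we fix notation and describe the categories in which we work. Our reference for Hilbert $C^*$-modules is \cite{La}.

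\subhead{1.1. Notation}
Let $B$ be a $C^*$-algebra. For Hilbert $B$-modules $E$ and $F$ we denote by $\LL(E,F)$ the space of adjointable operators. A bounded sequence $x_n\in\LL(E,F)$ converges \emph{strictly} to $x$ if $x_n\xi\to x\xi$ and $x_n^*\eta\to x^*\eta$ for all $\xi\in E$, $\eta\in F$. Self-adjoint operators $a\in\LL(E)$ and $b\in\LL(F)$ are \emph{congruent} if $a=g^*bg$ for an invertible $g\in\LL(E,F)$.

\subhead{1.2. Positive and negative parts}
Let $a=a_+-a_-\in\LL(E)$ be self-adjoint. Put
\[
E_a=\overline{aE},\qquad E_a^\pm=\overline{a_\pm E},\qquad a^\pm=a_\pm|_{E_a^\pm}.
\]
Then $E_a=E_a^+\oplus E_a^-$, and $a^\pm$ is a positive operator on $E_a^\pm$ with dense range. The submodule $E_a$ need not have a complement in $E$.

The algebra $C_0(\R\setminus0)$ acts non-degenerately on $E_a$ by functional calculus. Hence every bounded continuous function on $\R\setminus0$ defines an element of $\LL(E_a)$. A bounded sequence of such functions which converges locally uniformly gives a strictly convergent sequence of operators (\cite{La}, Chapter 2). In particular we have $J_a=\sign(a)\in\LL(E_a)$, which equals $\pm1$ on $E_a^\pm$. In the same way, if $u\in\LL(E)$ is unitary and $u-1$ has dense range, then bounded continuous functions on $S^1\setminus1$ can be applied to $u$.

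If $\varphi$ is continuous on $\R$ and $\varphi(0)=0$, then $\varphi(a)$ is adjointable as an operator $E\to E_a$. We write $h_a:E\to E_a$ for $|a|^{1/2}$. This operator has dense range, and
\[
h_a^*J_ah_a=a,\qquad h_a^*h_a=|a|,\qquad h_ah_a^*=|a|\big|_{E_a}.\tag{1-1}
\]

\subhead{1.3. Definition}
{\it A strict category over $B$ is a category $\CC$ whose objects are Hilbert $B$-modules, possibly with additional structure, and whose morphisms are adjointable operators, such that:

(1) $\hom_\CC(E,F)$ is a linear subspace of $\LL(E,F)$, and $\CC$ is closed under adjoints and finite orthogonal sums;

(2) the image of a projection in $\hom_\CC(E,E)$ belongs to $\CC$, together with its inclusion into $E$;

(3) the strict limit of a bounded sequence in $\hom_\CC(E,F)$ lies in $\hom_\CC(E,F)$.}

\subhead{1.4. Examples}
The category $\Hilb_B$ of all Hilbert $B$-modules and adjointable operators is strict, and so is its subcategory of countably generated modules. One may also equip the modules with an action of a group or of a second $*$-algebra, and take the equivariant operators.

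A von Neumann category in the sense of \cite{Fa3}, 2.2, finite or not, is equivalent to a strict category over $B=\C$. Take as objects the pairs consisting of an object and a $\CC$-admissible scalar product on it. Conditions (2) and (3) hold because the category contains kernels and its spaces of morphisms are weakly closed.

\subhead{1.5. Operations in a strict category}
Each $\hom_\CC(E,E)$ is a $C^*$-algebra, so the inverse of a bijective morphism lies in $\CC$. If $a\in\hom_\CC(E,E)$ is self-adjoint with dense range, then the functions of $a$ described in 1.2 lie in $\CC$ by (3). Hence $E_a^\pm$ and $a^\pm$ lie in $\CC$. The same applies to the functions of a unitary $u$ as in 1.2.

If $\alpha$ and $\alpha^*$ have dense ranges, then $\alpha=u|\alpha|$ with $u$ unitary (\cite{La}, Proposition 3.8). Here $u$ is the strict limit of $\alpha(|\alpha|+1/n)^{-1}$, so it lies in $\CC$ if $\alpha$ does.

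Let $y_t\in\hom_\CC(E,E)$, $0\le t\le1$, be bounded and strictly continuous. Picard iteration, with strictly convergent Riemann integrals, solves the equation $S_t'=S_ty_t$, $S_0=1$, inside $\CC$. The solution is invertible, and its inverse solves $R_t'=-y_tR_t$, $R_0=1$.

\head{\S 2. Torsion objects and Hermitian forms}

Here we adapt the definitions of \cite{Fa3}, \S\S 3--4, to a strict category $\CC$. All operators in this section are morphisms of $\CC$.

\subhead{2.1. The stable category}
An object of $\St(\CC)$ is an operator $\X=(\alpha:E'\to E)$. A morphism from $\X$ to $\Y=(\beta:F'\to F)$ is represented by a pair
\[
(g,f),\qquad g:E'\to F',\quad f:E\to F,\quad f\alpha=\beta g .
\]
The pair represents zero if $f\alpha=\beta\Phi\alpha$ for some $\Phi:E\to F'$. Such pairs form an ideal, so $\St(\CC)$ is an additive category. A morphism is determined by either one of its two components.

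The object $\X$ is zero if and only if $\alpha=\alpha\Phi\alpha$ for some $\Phi$. This holds, for instance, if $\alpha$ is invertible or $\alpha=0$. For finitely generated projective modules over a ring, this construction gives the stable module category of M. Auslander and M. Bridger \cite{AB}.

\subhead{2.2. Torsion objects}
We call $\X$ \emph{torsion} if $\alpha$ and $\alpha^*$ have dense ranges. Both operators are then injective. The torsion objects form a full subcategory $\T(\CC)$, in which $(g,f)$ is zero if and only if $f=\beta\Phi$ for some $\Phi$. For a von Neumann category this is the torsion category of \cite{Fa3}, 3.2, with each object presented by an injective operator.

\subhead{2.3. Duality and forms}
The duality in $\St(\CC)$ and in $\T(\CC)$ is given by
\[
\e(\X)=(\alpha^*:E\to E'),\qquad \e(g,f)=(f^*,g^*).
\]
A \emph{Hermitian form} is a morphism $\phi:\X\to\e(\X)$ with $\e(\phi)=\phi$. It is \emph{non-degenerate} if it is an isomorphism. Given forms $\phi$ on $\X$ and $\psi$ on $\Y$, a morphism $j:\X\to\Y$ is \emph{isometric} if $\e(j)\psi j=\phi$. An isometric isomorphism is a \emph{congruence}, and we then write $\phi\simeq\psi$.

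By averaging, a Hermitian form can be represented by a pair $(f^*,f)$. We call the self-adjoint operator $q=f\alpha=\alpha^*f^*$ a \emph{Gram operator} of $\phi$. Two Gram operators define the same form if and only if they differ by $\alpha^*\Phi\alpha$, and $\Phi$ may then be taken self-adjoint. If $j=(g,f)$ and $\psi$ has Gram operator $q$, then $\e(j)\psi j$ has Gram operator $g^*qg$.

\subhead{2.4. Discriminant forms}
A self-adjoint operator $a$ on $E$ defines the object $\X_a=(a:E\to E)$ and the non-degenerate form $\phi_a=(1,1)$ on it, with Gram operator $a$. This is the \emph{discriminant form} of $a$. We have $\phi_{a\oplus b}=\phi_a\perp\phi_b$ and $\phi_{-a}\simeq-\phi_a$. If $a=g^*bg$ with $g$ invertible, then $(g,(g^*)^{-1})$ is a congruence $\phi_a\simeq\phi_b$. By polar decomposition, every torsion object is isomorphic to some $\X_p$, where $p$ is positive with dense range.

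\subhead{2.5. Standard hyperbolic forms}
Let $\HH(\X)$ be the form on $\X\oplus\e(\X)$ which interchanges the summands. Its congruence class depends only on the isomorphism class of $\X=(\alpha)$. Its Gram operator is
\[
d=\begin{pmatrix}0&\alpha^*\\ \alpha&0\end{pmatrix},
\]
and the pair consisting of the identity and the interchange is a congruence $\HH(\X)\simeq\phi_d$. If $\alpha=p$ is self-adjoint, then $d$ is unitarily equivalent to $p\oplus(-p)$. Hence
\[
\HH(\X_p)\simeq\phi_{p\oplus(-p)}.\tag{2-1}
\]
For any non-degenerate Hermitian form $\phi$ on $\X$, the matrix $\left(\begin{smallmatrix}1&1\\ \phi/2&-\phi/2\end{smallmatrix}\right)$ gives a congruence
\[
\phi\perp(-\phi)\simeq\HH(\X)\simeq\phi_d.\tag{2-2}
\]

\head{\S 3. The law of inertia}

This section contains the analytic part of the paper.

\begin{claim}{3.1. Theorem}
Let $E$ and $F$ be Hilbert modules over any $C^*$-algebra. Let $b\in\LL(F)$ be self-adjoint, let $g\in\LL(E,F)$ be invertible, and put $a=g^*bg$. Suppose that $m^2\le gg^*\le M^2$, where $0<m\le M$. Then:

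(i) there are unitaries $W_\pm:E_a^\pm\to F_b^\pm$ such that
\[
m^2\,b^\pm\le W_\pm a^\pm W_\pm^*\le M^2\,b^\pm;
\]

(ii) there are invertible operators $T_\pm\in\LL(E_a^\pm,F_b^\pm)$ such that
\[
a^\pm=T_\pm^*\,b^\pm\,T_\pm,\qquad m^2\le T_\pm T_\pm^*\le M^2 .
\]

If $b$ and $g$ lie in a strict category $\CC$ and $b$ has dense range, then $W_\pm$ and $T_\pm$ can be chosen in $\CC$.
\end{claim}

One may take $m=\|g^{-1}\|^{-1}$ and $M=\|g\|$. The example $b=\pm1$, $g=\diag(m,M)$ on $\C^2$ shows that none of the bounds can be improved.

\begin{claim}{3.2. Corollary}
Let $A$ be a unital $C^*$-algebra, let $b\in A$ be self-adjoint, let $g\in A$ be invertible, and put $a=g^*bg$. Then there are $x_\pm\in A$ such that
\[
x_\pm^*x_\pm=a_\pm,\qquad \|g^{-1}\|^{-2}\,b_\pm\le x_\pm x_\pm^*\le\|g\|^2\,b_\pm .
\]
\end{claim}

\begin{proof}
Apply (i) with $E=F=A$, and put $x_\pm=W_\pm(a_\pm^{1/2})\in\overline{b_\pm A}$. Then $x_\pm^*x_\pm=a_\pm$, and $W_\pm a^\pm W_\pm^*$ is left multiplication by $x_\pm x_\pm^*$. Both this element and $b_\pm$ lie in $\overline{b_\pm Ab_\pm}$, which acts faithfully on $\overline{b_\pm A}$. So the inequalities in (i) hold in $A$.
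\end{proof}

The proof of Theorem 3.1 uses one elementary observation and three lemmas.

\subhead{3.3. A differential inequality}
For $0\le t\le1$ put
\[
\mu(t)=\frac{m^2-1}{1+t(m^2-1)},\qquad \nu(t)=\frac{M^2-1}{1+t(M^2-1)} .
\]
For a path $p_t$ of self-adjoint operators, continuously differentiable in the strict sense, consider the two conditions
\begin{gather*}
\mu(t)\,p_t\le p_t'\le\nu(t)\,p_t\qquad(0\le t\le 1),\tag{3-1}\\
m^2p_0\le p_1\le M^2p_0.\tag{3-2}
\end{gather*}
{\it Condition (3-1) implies (3-2). For a linear path, (3-2) implies (3-1).}

Indeed, (3-1) says that $p_t/(1+t(M^2-1))$ decreases and $p_t/(1+t(m^2-1))$ increases. For a linear path, $p_t'=p_1-p_0\le(M^2-1)p_0$. Adding $t(M^2-1)p_t'$ to both sides gives the upper bound in (3-1), and the lower bound is obtained in the same way.

\medskip
The next two lemmas adapt arguments from the theory of positive operators in Krein spaces. The use of operator monotonicity is familiar there, cf.\ \cite{Cu}. The use of a resolvent integral to control the sign goes back to K. Veseli\'c \cite{V}.

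\begin{claim}{3.4. Lemma}
In the situation of Theorem 3.1 there is a unique operator $U_g\in\LL(E_a,F_b)$ with $U_gh_a=h_bg$. It is invertible, and $U_g^*J_bU_g=J_a$. Under the last hypothesis of the theorem it lies in $\CC$.
\end{claim}

\begin{proof}
Put $\kappa=M/m$. Since $bg=(g^*)^{-1}a$, we have
\[
(g^*|b|g)^2\le M^2\,g^*b^2g=M^2\,a(g^*g)^{-1}a\le\kappa^2a^2 .
\]
The square root is operator monotone, so $g^*|b|g\le\kappa|a|$. The same argument for $g^{-1}$ gives $|a|\le\kappa\,g^*|b|g$. Thus $h_a\xi\mapsto h_bg\xi$ extends to a bounded bijective module map $U_g:E_a\to F_b$.

By (1-1), the equality $\langle U_g\xi,J_bU_g\eta\rangle=\langle\xi,J_a\eta\rangle$ holds on the range of $h_a$, and hence on $E_a$. It shows that $U_g$ has the adjoint $J_aU_g^{-1}J_b$. Finally, $U_g$ is the strict limit of
\[
U_g|a|(|a|+1/n)^{-1}=h_b\,g\,h_a^*(|a|+1/n)^{-1}.\qedhere
\]
\end{proof}

\begin{claim}{3.5. Lemma}
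Let $g_t:E\to F$, $0\le t\le1$, be invertible operators with $g_tg_t^*=1+tw$. Then
\[
G_t=(U_{g_t}U_{g_t}^*)^{-1}\in\LL(F_b)
\]
is a real analytic function of $t$ in the operator norm, and $G_0=1$.
\end{claim}

\begin{proof}
First consider a single $g$ with $gg^*=1+v$ and $\|v\|<1$. Put $a=g^*bg$ and $G=(U_gU_g^*)^{-1}$. Since $U_g^{-1}h_b=h_ag^{-1}$, we have
\[
h_b^*Gh_b=(g^*)^{-1}|a|g^{-1}.\tag{3-3}
\]
This equation determines $G$, because $h_b$ has dense range.

For real $s\ne0$ put $R_s=b(b-is)^{-1}$, so that $\|R_s\|\le1$. From
\[
g(a-is)g^{-1}=(1+v)b-is=(1+vR_s)(b-is)
\]
we obtain
\[
(g^*)^{-1}a(a-is)^{-1}g^{-1}=R_s(1+vR_s)^{-1}=\sum_{n\ge0}R_s(-vR_s)^n.\tag{3-4}
\]
Integrate (3-4) with respect to $ds/\pi$ over $I_N=\{1/N\le|s|\le N\}$. As $N\to\infty$,
\[
\frac1\pi\int_{I_N}\frac{\lambda\,ds}{\lambda-is}=\frac1\pi\int_{I_N}\frac{\lambda^2\,ds}{\lambda^2+s^2}\longrightarrow|\lambda|
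\]
uniformly on bounded subsets of $\R$. So the integral of the left side tends to (3-3), and the integral of the term $n=0$ tends to $|b|=h_b^*h_b$.

Let $k_s:F\to F_b$ be the function $\sign(\lambda)|\lambda|^{1/2}(\lambda-is)^{-1}$ of $b$. Then $R_s=h_b^*k_s=k_{-s}^*h_b$. For $n\ge1$ the integral of the $n$-th term is therefore $h_b^*G^{(n)}_Nh_b$, where
\[
G^{(n)}_N=\frac{(-1)^n}\pi\int_{I_N}k_s\,v(R_sv)^{n-1}k_{-s}^*\,ds\ \in\ \LL(F_b).
\]
On $F_b$ we have $k_sk_s^*=k_{-s}k_{-s}^*=|b|(b^2+s^2)^{-1}$. Hence the operators
\[
\chi_N=\frac1\pi\int_{I_N}k_sk_s^*\,ds
\]
satisfy $0\le\chi_N\le1$ and tend strictly to $1$. For $N\le N'$, the Cauchy--Schwarz inequality for $F$-valued functions on $I_{N'}\setminus I_N$ gives
\begin{multline*}
\big\|\langle\eta,(G^{(n)}_{N'}-G^{(n)}_N)\xi\rangle\big\|\\
\le\|v\|^n\,\big\|\langle\eta,(\chi_{N'}-\chi_N)\eta\rangle\big\|^{1/2}\,\big\|\langle\xi,(\chi_{N'}-\chi_N)\xi\rangle\big\|^{1/2}.
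\end{multline*}
The case $N=1$ shows that $\|G^{(n)}_{N'}\|\le\|v\|^n$. Taking the supremum over unit vectors $\eta$, or over unit vectors $\xi$, shows that $G_N^{(n)}$ has a strict limit $G^{(n)}(v)$. This limit depends only on $b$ and $v$, and it is homogeneous of degree $n$ in $v$. Comparison with (3-3) gives
\[
G=1+\sum_{n\ge1}G^{(n)}(v),\qquad\|G^{(n)}(v)\|\le\|v\|^n.\tag{3-5}
\]
In particular $G_0=1$.

Now fix $t_0$, and put $a_t=g_t^*bg_t$ and $\gamma=g_{t_0}^{-1}g_t$. Then
\[
a_t=\gamma^*a_{t_0}\gamma,\qquad\gamma\gamma^*=1+(t-t_0)\,g_{t_0}^{-1}w\,(g_{t_0}^*)^{-1}.
\]
Uniqueness in Lemma 3.4 gives $U_{g_t}=U_{g_{t_0}}U_\gamma$. By (3-5), applied to $a_{t_0}$ and $\gamma$, the operator $(U_\gamma U_\gamma^*)^{-1}$ is a norm convergent power series in $t-t_0$ for $t$ near $t_0$. Hence so is $G_t$.
\end{proof}

On a Hilbert space the next lemma follows from Douglas' factorization lemma. That lemma fails for Hilbert modules \cite{FMX}, and the obvious candidate $p_0^{-1/2}p_1^{1/2}$ need not define an adjointable operator. We use instead the Lyapunov equation which underlies A. Uhlmann's parallel transport of density operators \cite{U}.

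\begin{claim}{3.6. Lemma}
Let $p_0$ and $p_1$ be positive operators on an object of a strict category $\CC$. Suppose that $p_0$ has dense range and that $m^2p_0\le p_1\le M^2p_0$. Then $p_1=S^*p_0S$ for an invertible $S$ in $\CC$ with $m^2\le SS^*\le M^2$.
\end{claim}

\begin{proof}
Put $d=p_1-p_0$ and $p_t=p_0+td$. By 3.3 we have $\mu(t)p_t\le d\le\nu(t)p_t$. Thus $\pm d\le2c\,p_t$ for a constant $c$. Also $p_t\ge\delta p_0$ with $\delta=\min(1,m^2)$, so that
\[
e^{-2Np_t}\le(1+2Np_t)^{-1}\le\rho_N:=(1+2N\delta p_0)^{-1}.
\]
Since $p_0$ has dense range, $\rho_N\to0$ strictly. We claim that the integral
\[
y_t=\int_0^\infty e^{-sp_t}\,d\,e^{-sp_t}\,ds
\]
converges strictly, uniformly in $t$.

The integral $z$ over $[N,N']$ is self-adjoint and satisfies $\pm z\le c\rho_N$. In general $\pm z\le\rho$ implies $z^2\le\|\rho\|\rho$. To see this, write $z=(\rho+\epsilon)^{1/2}z_\epsilon(\rho+\epsilon)^{1/2}$ with $\|z_\epsilon\|\le1$, and let $\epsilon\to0$. Thus $\|z\xi\|^2\le c^2\|\langle\xi,\rho_N\xi\rangle\|$, which proves the claim.

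It follows that $y_t$ is a strictly continuous path of self-adjoint operators in $\CC$. Integrate the bounds for $d$, and also the $s$-derivative of the integrand. Since $e^{-Np_t}\to0$ strictly, we get
\[
\mu(t)\le2y_t\le\nu(t),\qquad y_tp_t+p_ty_t=d .
\]
Solve $S_t'=S_ty_t$, $S_0=1$, as in 1.5. The second relation shows that $(S_t^*)^{-1}p_tS_t^{-1}$ has zero derivative, so $p_t=S_t^*p_0S_t$. Since $(S_tS_t^*)'=2S_ty_tS_t^*$, the first relation shows that the path $S_tS_t^*$ satisfies (3-1). By 3.3 we may take $S=S_1$.
\end{proof}

\subhead{3.7. Proof of Theorem 3.1}
Write $g=(gg^*)^{1/2}u$ with $u$ unitary, and put
\[
r_t=(1-t)+t\,gg^*,\qquad g_t=r_t^{1/2}u,\qquad a_t=g_t^*bg_t,\qquad U_t=U_{g_t}.
\]
Then $a_1=a$, and the path $r_t=g_tg_t^*$ satisfies (3-1). The module $E_{a_t}$ varies with $t$, so we transfer everything to the fixed module $F_b$. Put $J=J_b$ and
\[
J_t=U_tJ_{a_t}U_t^{-1},\qquad Q_t=U_t|a_t|U_t^*=h_br_th_b^* .
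\]
The last equality follows from (1-1). It shows that $Q_t$ is linear in $t$ and satisfies (3-1). From $U_t^*JU_t=J_{a_t}$ we get $U_tJ_{a_t}=J(U_t^*)^{-1}$, that is, $J_t=JG_t$. By Lemma 3.5, $J_t$ is analytic in norm, and
\[
J_0=J,\qquad J_t^2=1,\qquad J_t^*J=JJ_t .
\]

{\bf Construction of the unitary.} Following Kato (\cite{Kat}, Chapter II, \S 4), put $K_t=\frac12J_t'J_t$ and solve $V_t'=K_tV_t$, $V_0=1$. Since $J_t'J_t=-J_tJ_t'$, we have
\[
K_tJ_t=\tfrac12J_t'=-J_tK_t,\qquad K_t^*J=\tfrac12JJ_tJ_t'=-JK_t.\tag{3-6}
\]
By (3-6), both $V_t^{-1}J_tV_t$ and $V_t^*JV_t$ have zero derivative. Hence
\[
V_t^{-1}J_tV_t=J,\qquad V_t^*JV_t=J.\tag{3-7}
\]
The invertible operator $W_t=V_t^{-1}U_t:E_{a_t}\to F_b$ therefore satisfies
\[
JW_t=W_tJ_{a_t},\qquad W_t^*JW_t=J_{a_t}.
\]
So $W_t$ is unitary, and it maps $E_{a_t}^\pm$ onto $F_b^\pm$.

{\bf The estimate.} Consider the path
\[
Z_t=W_t|a_t|W_t^*=V_t^{-1}Q_t(V_t^*)^{-1}.
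\]
By the first expression $Z_t$ commutes with $J$. By the second it is differentiable in norm, and $Z_0=|b|$ on $F_b$. Its derivative is
\[
Z_t'=C_t-L_tZ_t-Z_tL_t^*,\qquad\text{where}\quad C_t=V_t^{-1}Q_t'(V_t^*)^{-1},\quad L_t=V_t^{-1}K_tV_t .
\]
By (3-6) and (3-7), $L_t$ anticommutes with $J$. Hence so does $L_tZ_t+Z_tL_t^*$, whereas $Z_t'$ commutes with $J$. It follows that
\[
Z_t'=\tfrac12\,(C_t+JC_tJ).\tag{3-8}
\]
Since $Q_t$ satisfies (3-1), we have $\mu(t)Z_t\le C_t\le\nu(t)Z_t$. The same bounds hold for $JC_tJ$, because $JZ_tJ=Z_t$. Thus $Z_t$ satisfies (3-1), and 3.3 gives
\[
m^2|b|\le W_1|a|W_1^*\le M^2|b|\qquad\text{on }F_b.
\]
The restrictions $W_\pm$ of $W_1$ to $E_a^\pm$ satisfy (i).

To prove (ii), apply Lemma 3.6 to $p_0=b^\pm$ and $p_1=W_\pm a^\pm W_\pm^*$, and put $T_\pm=SW_\pm$.

Finally, suppose that $b$ and $g$ lie in $\CC$ and that $b$ has dense range. Then $F_b=F$ and $E_{a_t}=E$. By 1.5 and Lemmas 3.4 and 3.6, all the operators constructed above lie in $\CC$. \qed

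\head{\S 4. Discriminant forms}

The next three theorems reduce non-degenerate forms to self-adjoint operators. The first two replace Theorems 4.7 and 4.8 of \cite{Fa3}. Throughout, $\CC$ is a strict category.

\begin{claim}{4.1. Theorem}
Every non-degenerate Hermitian form in $\T(\CC)$ is congruent to $\phi_p\perp\phi_{-p'}$, where $p$ and $p'$ are positive operators in $\CC$ with dense ranges.
\end{claim}

\begin{claim}{4.2. Theorem}
Let $a$ and $b$ be self-adjoint operators in $\CC$. Then $\phi_a\simeq\phi_b$ if and only if $a\oplus a'\oplus0$ and $b\oplus b'\oplus0$ are congruent in $\CC$, for some invertible self-adjoint $a'$, $b'$ and some zero operators. If $a$ and $b$ have dense ranges, the zero summands may be omitted.
\end{claim}

\begin{claim}{4.3. Theorem}
Every non-degenerate Hermitian form in $\St(\Hilb_B)$ is congruent to a discriminant form.
\end{claim}

\subhead{4.4. Proof of Theorem 4.1}
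We may assume that $\X=\X_h$, where $h$ is positive with dense range, and that $\phi=(f^*,f)$ with $fh=hf^*$. Let $(s',s)$ represent $\phi^{-1}$. By 2.2,
\[
sh=hs',\qquad fs=1+h\Phi_1,\qquad sf=1+h\Phi_2.\tag{4-1}
\]
By the second equation the row $(f,h)$ has a right inverse, so $ff^*+h^2$ is invertible. The operators $w_\pm=f\pm ih$ satisfy
\[
w_\pm w_\pm^*=ff^*+h^2,\qquad w_\pm h=h\,w_\mp^* .
\]
Thus $w_\pm$ is surjective and $w_\pm^*$ is injective. Suppose that $w_\pm\xi=0$. Then (4-1) gives
\[
\xi=sf\xi-h\Phi_2\xi=h\eta,\qquad\text{where}\quad\eta=\mp is'\xi-\Phi_2\xi .
\]
Hence $hw_\mp^*\eta=w_\pm\xi=0$, so $\eta=0$ and $\xi=0$. Therefore $w_\pm$ is invertible.

The operator $u=w_-^{-1}w_+$ is unitary, and $u-1=2iw_-^{-1}h$ has dense range. By 1.2 and 1.5 we can write $u=e^{2i\theta}$ with $\theta$ in $\CC$ and $0\le\theta\le\pi$. With $r=w_-e^{i\theta}$ we get
\[
f=r\cos\theta,\qquad h=r\sin\theta=(\sin\theta)\,r^*,\qquad fh=r(\sin\theta\cos\theta)r^* .
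\]
So $(r^*,1)$ is a congruence from $\phi$ to the form $\psi$ on $\X_{\sin\theta}$ with Gram operator $\sin\theta\cos\theta$. Since $\sin\theta$ has dense range, so do $\theta$ and $\pi-\theta$.

It remains to show that $\psi\simeq\phi_a$ for $a=\theta\oplus(\theta-\pi)$. The quotients below are continuous functions on $[0,\pi]$, applied to $\theta$. Define $j:\X_{\sin\theta}\to\X_a$ by the columns
\[
g_1=\Big(\frac{\sin\theta}{\theta},\ \frac{\sin\theta}{\theta-\pi}\Big)^{\!\top},\qquad f_1=(1,1)^\top .
\]
The function $\omega(x)=\frac1x+\frac1{x-\pi}-\cot x$ is continuous on $[0,\pi]$, and
\[
g_1^*ag_1-\sin\theta\cos\theta=\sin\theta\cdot\omega(\theta)\cdot\sin\theta .
\]
Thus $j$ is isometric. A morphism in the opposite direction is given by the rows
\[
g_2=\frac{\theta(\pi-\theta)}{\pi\sin\theta}\,(1,-1),\qquad f_2=\Big(1-\frac\theta\pi,\ \frac\theta\pi\Big).
\]
It is inverse to $j$, because
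\[
f_2f_1=1,\qquad f_1f_2=1+\frac a\pi\begin{pmatrix}-1&1\\-1&1\end{pmatrix}.
\]
So we may take $p=\theta$ and $p'=\pi-\theta$. \qed

\medskip
The other two theorems follow from a splitting lemma. It is a version of the stabilization argument known for discriminant forms of lattices, cf.\ \cite{W}.

\begin{claim}{4.5. Lemma}
Let $j:\X_a\to\X_b$ be isometric for the discriminant forms. Then there are a self-adjoint $c$, an invertible self-adjoint $\sigma$ and an invertible $\Gamma$ in $\CC$ such that
\[
\Gamma^*(b\oplus\sigma\oplus0)\Gamma=a\oplus c .
\]
Moreover, the resulting congruence $\phi_a\perp\phi_c\simeq\phi_b$ restricts to $j$ on $\X_a$.
\end{claim}

\begin{proof}
Let $a$ act on $E$, let $b$ act on $F$, and write $j=(g,f)$. Then $fa=bg$ and $g^*bg=a+a\Phi a$ with $\Phi=\Phi^*$. On $\tilde F=F\oplus(E\oplus E)\oplus E$ put $\tilde b=b\oplus\sigma\oplus0$, where $\sigma$ interchanges the two copies of $E$. Define $\tilde g,\tilde f:E\to\tilde F$ by
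\[
\tilde g=\big(g,\ a,\ -\tfrac12\Phi a,\ 1\big)^\top,\qquad
\tilde f=\big(f,\ -\tfrac12\Phi,\ 1,\ 1-g^*f+a\Phi\big)^\top .
\]
Since $(1-g^*f+a\Phi)a=0$, direct multiplication gives
\[
\tilde fa=\tilde b\tilde g,\qquad\tilde g^*\tilde f=1.\tag{4-2}
\]
The module $N=\ker\tilde f^*$ is the image of the projection $1-\tilde f(\tilde f^*\tilde f)^{-1}\tilde f^*$. So $N$ and its inclusion $\iota$ lie in $\CC$. Since $\tilde f^*\tilde g=1$, the operator $\Gamma=(\tilde g,\iota):E\oplus N\to\tilde F$ is invertible. By (4-2), $\tilde g^*\tilde b\tilde g=a$ and $\iota^*\tilde b\tilde g=0$. Hence $\Gamma^*\tilde b\Gamma=a\oplus c$ with $c=\iota^*\tilde b\iota$.

The objects $\X_\sigma$ and $\X_0$ are zero, so the projection $\X_{\tilde b}\to\X_b$ is a congruence. The composite $\X_a\to\X_{a\oplus c}\to\X_{\tilde b}\to\X_b$ has first component $g$, and so it equals $j$.
\end{proof}

\subhead{4.6. Proof of Theorem 4.2}
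Sufficiency follows from 2.1 and 2.4. Conversely, apply Lemma 4.5 to a congruence $j$. The inclusion $\X_a\to\X_a\oplus\X_c$ is then an isomorphism. Hence $\X_c=0$, that is, $c=c\Psi c$ for some $\Psi$. The range of $c$ is the range of the idempotent $c\Psi$, so it is closed. Therefore $c=a'\oplus0$ with $a'$ invertible (\cite{La}, Theorem 3.2). This splitting lies in $\CC$, since it is given by a continuous function of $c$. Take $b'=\sigma$.

If $a$ and $b$ have dense ranges, they are injective. The zero summands are then the kernels of the two operators, and $\Gamma$ maps one kernel onto the other. Thus $\Gamma$ and $\Gamma^{-1}$ are triangular. The remaining diagonal block of $\Gamma$ is invertible, and it is a congruence between $a\oplus a'$ and $b\oplus b'$. \qed

\subhead{4.7. Proof of Theorem 4.3}
We use an Eilenberg swindle. The functor $E\mapsto E^\infty=\ell^2\otimes E$ is additive and preserves adjoints, so it acts on forms and congruences. Let $\phi$ be non-degenerate. By (2-2), $\phi^\infty\perp(-\phi)^\infty\simeq\phi_b$ with $b=d^\infty$. Since $\phi^\infty\perp\phi\simeq\phi^\infty$, there is a congruence $\phi_b\perp\phi\simeq\phi_b$.

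Let $j$ be its restriction to the first summand. Lemma 4.5 gives a congruence $\phi_b\perp\phi_c\simeq\phi_b$ with the same restriction. Combining the two, we obtain a congruence $\phi_b\perp\phi\simeq\phi_b\perp\phi_c$ whose matrix has the form $\left(\begin{smallmatrix}1&x\\0&y\end{smallmatrix}\right)$. Orthogonality of the summands gives $\phi_bx=0$, so $x=0$. Hence $y$ is a congruence $\phi\simeq\phi_c$. \qed

\head{\S 5. Classification of torsion Hermitian forms}

\subhead{5.1. Definition}
{\it A form in $\T(\CC)$ is positive definite if it is congruent to $\phi_p$, where $p$ is a positive operator in $\CC$ with dense range. A form $\phi$ is negative definite if $-\phi$ is positive definite.} For von Neumann categories this agrees with \cite{Fa3}, 5.1.

\begin{claim}{5.2. Proposition}
Let $a$ and $b$ be self-adjoint operators in $\CC$ with $\phi_a\simeq\phi_b$. Suppose that $a$ and $b$ have dense ranges, or that $\CC=\Hilb_B$. Then $\phi_{a^+}\simeq\phi_{b^+}$ and $\phi_{a^-}\simeq\phi_{b^-}$ in $\T(\CC)$.
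\end{claim}

\begin{proof}
Apply Theorem 3.1(ii) to the congruent operators given by Theorem 4.2. In the dense range case, omit the zero summands. We find that $a^\pm\oplus(a')^\pm$ and $b^\pm\oplus(b')^\pm$ are congruent in $\CC$. The operators $(a')^\pm$ and $(b')^\pm$ are invertible, so they define zero objects.
\end{proof}

We can now prove the main theorem.

\begin{claim}{5.3. Theorem}
Let $\CC$ be a strict category over an arbitrary $C^*$-algebra.

(i) Every non-degenerate Hermitian form in $\T(\CC)$ is the orthogonal sum of a positive definite form and a negative definite form.

(ii) Let $\phi$ and $\psi$ be non-degenerate Hermitian forms on torsion objects $\X$ and $\Y$. Let $\X=\X_+\perp\X_-$ and $\Y=\Y_+\perp\Y_-$ be any decompositions as in (i). Then $\phi\simeq\psi$ if and only if $\X_+\simeq\Y_+$ and $\X_-\simeq\Y_-$ in $\T(\CC)$.

(iii) Every pair of torsion objects occurs as $(\X_+,\X_-)$.
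\end{claim}

\begin{proof}
Part (i) is Theorem 4.1. Part (iii) follows from the last sentence of 2.4.

For (ii), write $\phi\simeq\phi_{p\oplus(-p')}$ and $\psi\simeq\phi_{q\oplus(-q')}$ according to the given decompositions. Here $p,p',q,q'$ are positive with dense ranges, and
\[
\X_+\simeq\X_p,\quad\X_-\simeq\X_{p'},\quad\Y_+\simeq\X_q,\quad\Y_-\simeq\X_{q'}.
\]
If $\phi\simeq\psi$, then Proposition 5.2 gives $\phi_p\simeq\phi_q$ and $\phi_{p'}\simeq\phi_{q'}$. In particular $\X_\pm\simeq\Y_\pm$.

Conversely, suppose that $\X_p\simeq\X_q$. Then $\HH(\X_p)\simeq\HH(\X_q)$, and (2-1) gives $\phi_{p\oplus(-p)}\simeq\phi_{q\oplus(-q)}$. Proposition 5.2 now yields $\phi_p\simeq\phi_q$. In the same way $\X_{p'}\simeq\X_{q'}$ implies $\phi_{p'}\simeq\phi_{q'}$. Together these give $\phi\simeq\psi$.
\end{proof}

As in \cite{Fa3}, \S 6, a non-degenerate form $\phi$ on $\X$ is called \emph{hyperbolic} if there is a direct summand $\iota:\Y\to\X$ which is a kernel of $\e(\iota)\phi$.

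\begin{claim}{5.4. Theorem}
Let $\CC$ be a strict category. A non-degenerate Hermitian form in $\T(\CC)$ is hyperbolic if and only if $\X_+\simeq\X_-$.
\end{claim}

\begin{proof}
By (2-1) and Theorem 5.3, we have $\X_+\simeq\X_-$ if and only if $\phi\simeq\HH(\Y)$ for some torsion object $\Y$. The forms $\HH(\Y)$ are hyperbolic.

Conversely, let $\X=\Y\oplus\Y'$, where $\Y$ is a kernel of $\e(\iota)\phi$. The restriction $\Y'\to\e(\Y)$ of $\e(\iota)\phi$ is a monomorphism and a split epimorphism. So it is an isomorphism, and we use it to identify $\Y'$ with $\e(\Y)$. Then $\phi$ has the matrix $\left(\begin{smallmatrix}0&1\\1&\gamma\end{smallmatrix}\right)$ with $\gamma$ Hermitian. The automorphism $\left(\begin{smallmatrix}1&-\gamma/2\\0&1\end{smallmatrix}\right)$ pulls it back to $\HH(\Y)$.
\end{proof}

\head{\S 6. Forms on arbitrary objects and linking forms of manifolds}

In a von Neumann category every object of $\St(\CC)$ is isomorphic to a torsion object, because kernels and cokernels split off. Over a $C^*$-algebra this is no longer so, and the boundary operators of a manifold usually do not have dense range. The positive and negative parts of a form are defined nevertheless.

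\begin{claim}{6.1. Theorem}
Let $B$ be any $C^*$-algebra. A non-degenerate Hermitian form $\phi$ in $\St(\Hilb_B)$ determines two isomorphism classes $\X_\pm(\phi)$ in $\T(\Hilb_B)$. They depend only on the congruence class of $\phi$, and they are characterized by $\X_\pm(\phi_a)\simeq\X_{a^\pm}$. They are additive under orthogonal sums, are interchanged by $\phi\mapsto-\phi$, and agree with the invariants of Theorem 5.3 on torsion forms.

If $B$ acts by adjointable operators on a Hilbert module $D$ over another $C^*$-algebra, then
\[
\X_\pm(\phi\otimes_BD)\simeq\X_\pm(\phi)\otimes_BD.
\]
\end{claim}

\begin{proof}
By Theorem 4.3, $\phi\simeq\phi_a$ for some self-adjoint operator $a$ on a module $E$. By Proposition 5.2, the class of $\X_{a^\pm}$ does not depend on the choice of $a$. The next three properties are clear for discriminant forms.

The interior tensor product is an additive functor which preserves adjoints, so $\phi\otimes_BD\simeq\phi_{a\otimes1}$. Moreover $(a\otimes1)_\pm=a_\pm\otimes1$, and the closure of the range of this operator is $E_a^\pm\otimes_BD$.
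\end{proof}

\subhead{6.2. Linking forms}
Let $K$ be a closed connected oriented piecewise linear manifold of dimension $2k+1$. Let $B$ be unital, and fix a homomorphism from $\pi=\pi_1(K)$ to the unitary group of $B$. Then $C_*=C_*(\tilde K)\otimes_\pi B$ is a complex of finitely generated free Hilbert $B$-modules.

The rule $C_*\mapsto(\partial:C_{k+1}\to C_k)$ is a functor from the homotopy category of such complexes to $\St(\Hilb_B)$. Indeed, a null-homotopic chain map $f=\partial\Phi+\Phi\partial$ satisfies $f\partial=\partial\Phi\partial$.

Poincar\'e duality is a chain homotopy equivalence from $C_*$ to its dual complex, well defined up to homotopy. It can be chosen so that its two middle components are $f:C_k\to C_{k+1}$ and $f^*$, with
\[
f\partial=(-1)^{k+1}\partial^*f^* .
\]
This is done over $\mathbf Q[\pi]$ in \cite{Fa4}. Applying the functor, we obtain a non-degenerate Hermitian form $\phi_K$ on $(\partial:C_{k+1}\to C_k)$ with Gram operator $i^{k+1}f\partial$. After tensoring with a Hilbert space representation of $B$, it becomes $i^{k+1}$ times the linking form of \cite{Fa4}.

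\begin{claim}{6.3. Corollary}
The torsion objects $\X_\pm(K;B)=\X_\pm(\phi_K)$ are invariant under orientation preserving homotopy equivalences compatible with the homomorphisms to the unitary group of $B$. Reversing the orientation interchanges them. The objects $\X_\pm(K;C^*_{\max}(\pi))$ determine $\X_\pm(K;B)$ for every $B$.
\end{claim}

\begin{proof}
Such a homotopy equivalence induces a chain homotopy equivalence which preserves Poincar\'e duality up to homotopy. It therefore induces a congruence of the forms $\phi_K$. Reversing the orientation changes the sign of $f$. The homomorphism from $\pi$ extends to a $*$-homomorphism $C^*_{\max}(\pi)\to B$. Now apply Theorem 6.1.
\end{proof}

\head{\S 7. Examples and counterexamples}

\subhead{7.1. Forms which no representation distinguishes}
Let $B=C([0,1]\times S^2)$, and let $t$ be the first coordinate. For a Hermitian vector bundle $L$ on $S^2$, let $E_L$ be the module of sections of $L$ over $[0,1]\times S^2$ which vanish at $t=0$. Then $\X_L=(t:E_L\to E_L)$ is a torsion object.

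An isomorphism $\X_L\simeq\X_{L'}$ gives bounded bundle maps $f$ and $f'$ over $(0,1]\times S^2$ with $f'f=1+O(t)$ and $ff'=1+O(t)$. Restricting to a small value of $t$, we get $L\simeq L'$.

For a line bundle $L$, consider the form on $\X_L\oplus\X_{L^{-1}}$ with Gram operator $t\oplus(-t)$. The bundle $L\oplus L^{-1}$ is trivial, so all these forms live on the same torsion object. By Theorem 5.3 they are pairwise non-congruent. However, every $L$ has a Borel unitary trivialization. So in any representation of $B$ on a Hilbert space the forms become congruent, by matrices over the von Neumann algebra generated by $B$.

\subhead{7.2. The positive parts need not be congruent in the algebra}
One might hope to strengthen Corollary 3.2 to $a_+=k^*b_+k$, with $k$ invertible in $A$. {\it This is false for the algebra $A$ obtained by adjoining a unit to the $c_0$-sum of the matrix algebras $M_{2n}(\C)$.}

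We use matrices with real spectrum which are nearly skew-Hermitian, as in W. Kahan \cite{Kah}. Let $z_n$ be the upper triangular $n\times n$ matrix with diagonal entries $j/n$ and with $(j,l)$ entry $i/(l-j)$ for $j<l$. Hilbert's inequality gives $\|z_n+z_n^*\|\le\pi+2$. Testing on a constant vector shows that $\|z_n\|\to\infty$. Put
\[
y_n=\frac{z_n}{2\|z_n\|},\qquad f_n=e^{y_n}=u_n|f_n|,
\]
where $u_n$ is unitary. Since $\|y_n+y_n^*\|\to0$, we have $\||f_n|-1\|\to0$. Since $\|y_n\|=\frac12$, the exponential series gives $\|f_n-1\|\ge2-e^{1/2}>\frac13$. Hence $\|u_n-1\|>\frac13$ for large $n$.

The eigenvalues of $y_n$ are real and distinct, so $y_n=S_nD_nS_n^{-1}$ with $D_n$ real and diagonal. Let $h_n$ be a positive multiple of $S_nS_n^*$, chosen so that $\|h_n\|\to0$. Then $f_nh_n$ is a positive multiple of $S_ne^{D_n}S_n^*$. Thus $|f_n|h_n=u_n^*(f_nh_n)$ is a polar decomposition. Define $b,g\in A$ by
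\[
b_n=\begin{pmatrix}0&h_n\\h_n&0\end{pmatrix},\qquad g_n=\begin{pmatrix}|f_n|&0\\0&1\end{pmatrix}.
\]
Then $g$ is invertible, and for $a=g^*bg$ we get
\[
\sign(a_n)=\begin{pmatrix}0&u_n^*\\u_n&0\end{pmatrix},\qquad\sign(b_n)=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Suppose that $a_+=k^*b_+k$ with $k$ invertible in $A$. Then $k_n^*$ maps the range of $(b_n)_+$ onto the range of $(a_n)_+$, and $\|k_n-\lambda\|\to0$ for a scalar $\lambda\ne0$. So the difference of the two range projections tends to zero. This contradicts $\|u_n-1\|>\frac13$.

\subhead{7.3. The classification needs torsion objects}
{\it The invariants of Theorem 6.1 are not complete, even for forms on one object presented by an injective operator on a free module of rank one.}

Let $B$ be the algebra of continuous functions $x:[0,1]\to M_2(\C)$ with $x(0)$ scalar. Let $a=t\diag(1,-1)$ act on $E=B$. Then $E_a$ consists of the functions vanishing at $0$. Left multiplication by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ is a unitary on $E_a$ which carries $a^+$ to $a^-$. Thus $\phi_a$ and $-\phi_a$ have the same invariants $\X_\pm$.

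A congruence between them would give $g,\Phi\in B$ with $-g^*ag=a+a\Phi a$. Dividing by $t$ and letting $t\to0$, we would get $-|g(0)|^2=1$.

\subhead{7.4. Finite categories need not be superfinite}
By \cite{Fa3}, 7.1 and 7.2, superfiniteness means the following. If $f\alpha=\alpha g$ for endomorphisms of one object, with $\alpha$ injective and $f$ invertible, then $g$ is invertible. It was conjectured in \cite{Fa3}, 7.3, that every finite von Neumann category has this property.

In $\prod_nM_n(\C)$, let $s_n$ be the nilpotent shift $e_j\mapsto e_{j+1}$, and let $\alpha_n=\diag(2^{-1},\dots,2^{-n})$. Then $\alpha$ is injective, and
\[
(1-\tfrac12s)\,\alpha=\alpha\,(1-s).
\]
The operator $1-\frac12s$ is invertible. The operator $1-s$ is not, since $\|(1-s_n)^{-1}e_1\|=\sqrt n$. So the conjecture is false, and Example 7.3 of \cite{Fa3} requires a bound on the dimensions of the fibres.

Every $\mathrm{II}_1$ factor contains $\prod_nM_n(\C)$ as a unital von Neumann subalgebra: split $1$ into countably many nonzero projections, and split the $n$-th of them into $n$ equivalent pieces. Hence no category in which the endomorphism algebra of some object is a $\mathrm{II}_1$ factor is superfinite. Theorems 5.3 and 5.4 apply to all such categories.

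\begin{thebibliography}{DMR}

\bibitem[AB]{AB} M. Auslander, M. Bridger, \emph{Stable module theory}, Mem. Amer. Math. Soc. {\bf 94} (1969).

\bibitem[Cu]{Cu} B. \'Curgus, \emph{On the regularity of the critical point infinity of definitizable operators}, Integral Equations Operator Theory {\bf 8} (1985), 462--488.

\bibitem[DMR]{DMR} M. A. Dritschel, A. Maestripieri, J. Rovnyak, \emph{Hermitian indices and factorization of selfadjoint operators on a Kre\u{\i}n space}, arXiv:2601.22366.

\bibitem[Fa1]{Fa1} M. Farber, \emph{Homological algebra of Novikov--Shubin invariants and Morse inequalities}, Geom. Funct. Anal. {\bf 6} (1996), 628--665.

\bibitem[Fa2]{Fa2} M. Farber, \emph{Von Neumann categories and extended $L^2$ cohomology}, arXiv:dg-ga/9610016.

\bibitem[Fa3]{Fa3} M. Farber, \emph{Novikov--Shubin signatures, I}, arXiv:math/9903140.

\bibitem[Fa4]{Fa4} M. Farber, \emph{Novikov--Shubin signatures, II}, arXiv:math/0006108.

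\bibitem[FM]{FM} G. Fongi, A. Maestripieri, \emph{Congruence of selfadjoint operators}, Positivity {\bf 13} (2009), 759--770.

\bibitem[FMX]{FMX} X. Fang, M. S. Moslehian, Q. Xu, \emph{On majorization and range inclusion of operators on Hilbert $C^*$-modules}, arXiv:1711.02280.

\bibitem[FW]{FW} P. A. Fillmore, J. P. Williams, \emph{On operator ranges}, Adv. Math. {\bf 7} (1971), 254--281.

\bibitem[GS]{GS} M. Gromov, M. A. Shubin, \emph{Von Neumann spectra near zero}, Geom. Funct. Anal. {\bf 1} (1991), 375--404.

\bibitem[Kah]{Kah} W. Kahan, \emph{Every $n\times n$ matrix $Z$ with real spectrum satisfies $\|Z-Z^*\|\le\|Z+Z^*\|(\log_2n+0.038)$}, Proc. Amer. Math. Soc. {\bf 39} (1973), 235--241.

\bibitem[Kat]{Kat} T. Kato, \emph{Perturbation theory for linear operators}, Springer, 1966.

\bibitem[La]{La} E. C. Lance, \emph{Hilbert $C^*$-modules. A toolkit for operator algebraists}, Cambridge University Press, 1995.

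\bibitem[Lu]{Lu} W. L\"uck, \emph{Hilbert modules and modules over finite von Neumann algebras and applications to $L^2$-invariants}, Math. Ann. {\bf 309} (1997), 247--285.

\bibitem[NS]{NS} S. P. Novikov, M. A. Shubin, \emph{Morse inequalities and von Neumann $II_1$-factors}, Dokl. Akad. Nauk SSSR {\bf 289} (1986), 289--292.

\bibitem[O]{O} A. M. Ostrowski, \emph{A quantitative formulation of Sylvester's law of inertia}, Proc. Nat. Acad. Sci. U.S.A. {\bf 45} (1959), 740--744.

\bibitem[PRT]{PRT} L. Paunescu, F. Radulescu, A. Thom, \emph{The Bessis Moussa Villani conjecture in finite von Neumann algebras}, arXiv:2611.23122.

\bibitem[Ro]{Ro} J. Rosenberg, \emph{Analytic Novikov for topologists}, in: Novikov conjectures, index theorems and rigidity, Vol.~1, London Math. Soc. Lecture Note Ser. {\bf 226}, 1995, 338--372.

\bibitem[U]{U} A. Uhlmann, \emph{Parallel transport and ``quantum holonomy'' along density operators}, Rep. Math. Phys. {\bf 24} (1986), 229--240.

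\bibitem[V]{V} K. Veseli\'c, \emph{On spectral properties of a class of $J$-selfadjoint operators, I, II}, Glasnik Mat. {\bf 7} (1972).

\bibitem[W]{W} C. T. C. Wall, \emph{Quadratic forms on finite groups, II}, Bull. London Math. Soc. {\bf 4} (1972), 156--160.

\end{thebibliography}

\end{document}
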